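\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\vp}{\varepsilon}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of a metric characterization of reflexivity]{A short proof of the Motakis--Schlumprecht characterization of reflexivity}
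\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motakis and Schlumprecht characterized reflexivity of a separable Banach space $X$ by means of two metrics on the Schreier families $\cS_\alpha$, $\alpha<\omega_1$. We deduce their theorem from one averaging lemma, applied once in $X$ and once in $X^*$. No bases, Ramsey theorems or refinements of the embedding are needed. The proof also gives their quantitative result in a more general form: if $X$ is separable and reflexive, $\Sz(X)\le\omega^\beta$ and $\Sz(X^*)\le\omega^\eta$, then no $\cS_\alpha$ with $\alpha\ge\beta\cdot\omega^\eta$ embeds into $X$ in their sense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S:1}

Bourgain \cite{Bo} showed that superreflexivity can be recognized from distances alone, namely from the distortion with which binary trees embed. Baudier, Kalton and Lancien \cite{BKL} found an asymptotic counterpart: the countably branching tree of infinite height embeds bi-Lipschitzly into a reflexive space $X$ exactly when one of the Szlenk indices $\Sz(X)$, $\Sz(X^*)$ exceeds $\omega$. Short proofs of the difficult directions of these theorems were later given by Kloeckner \cite{Kl} and by Baudier and Zhang \cite{BZ}, respectively. Ostrovskii \cite{Os} characterized reflexivity itself by bi-Lipschitz estimates on a distinguished set of pairs in $\ell_1$. The book \cite{BL} gives an account of the area.

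Motakis and Schlumprecht \cite{MS} carried the theorem of \cite{BKL} to trees of transfinite height. They equipped each Schreier family $\cS_\alpha$ with a weighted tree distance $d_{1,\alpha}$ and a weighted interlacing distance $d_{\infty,\alpha}$, both recalled in Section \ref{S:2}. Our purpose is to give a short proof of their main theorem, which reads as follows.

\begin{thmA}
Let $X$ be a separable Banach space. Then $X$ fails to be reflexive if and only if for every $\alpha<\omega_1$ there are numbers $C\ge c>0$ and a map $\Phi:\cS_\alpha\to X$ with
\begin{equation}\label{E:1.1}
c\,d_{\infty,\alpha}(A,B)\le\|\Phi(A)-\Phi(B)\|\le C\,d_{1,\alpha}(A,B)\quad\text{for all }A,B\in\cS_\alpha.
\end{equation}
\end{thmA}

Two quantitative statements accompany Theorem A in \cite{MS}, and we keep their lettering. The first is not needed for Theorem A.

\begin{thmB}
Let $X$ be a separable Banach space and $\alpha<\omega_1$. If $\Sz(X)>\omega^\alpha$ or $\Sz(X^*)>\omega^\alpha$, then both $X$ and $X^*$ contain a bi-Lipschitz copy of $(\cS_\alpha,d_{1,\alpha})$.
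\end{thmB}

The second contains the difficult half of Theorem A. We prove it in the following form.

\begin{thmC}
Let $X$ be separable and reflexive, and let $\beta,\eta<\omega_1$ satisfy $\Sz(X)\le\omega^\beta$ and $\Sz(X^*)\le\omega^\eta$. If $\beta\cdot\omega^\eta\le\alpha<\omega_1$ and $C\ge c>0$, then no map $\Phi:\cS_\alpha\to X$ satisfies \eqref{E:1.1}.
\end{thmC}

Theorem C of \cite{MS} is the case $\eta=\omega^\xi$, $\beta=\omega^\eta$, $\alpha=\beta^2$. As in \cite{MS}, the last two theorems combine to a characterization.

\begin{cor}\label{C:1.1}
Let $X$ be separable and reflexive, and let $\alpha<\omega_1$ satisfy $\omega^\alpha=\alpha$. Then $X$ contains a bi-Lipschitz copy of $(\cS_\alpha,d_{1,\alpha})$ if and only if $\max(\Sz(X),\Sz(X^*))>\alpha$.
\end{cor}

The only earlier proof of Theorems A and C known to us is the one in \cite{MS}. It places $X$ in a reflexive space with a basis and the same Szlenk indices \cite{Sch}, and refines $\Phi$ by Ramsey arguments. It then cuts every increment of $\Phi$ into blocks and follows weighted sums of their norms through a transfinite induction.

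We keep track of only one vector for each embedding, its \emph{mean}. This is the weak limit of $\Phi(B)-\Phi(\emptyset)$ along an ultrafilter on the maximal sets $B$. Fix the constants in \eqref{E:1.1}, and let $K_\gamma$ be the convex hull of the means of \emph{all} embeddings of order at least $\beta\gamma$. An averaging lemma shows that an embedding of order at least $\beta\gamma+\beta$ sends almost every maximal set close to $K_\gamma$. Hence its mean is a weak limit of well separated points of $K_\gamma$. The same lemma, used in $X^*$, shows that this cannot go on for $\omega^\eta$ steps.

Several ideas come from earlier work. From \cite{MS} we take the rescaling of an embedding to blocks, and the plan of estimating repeated averages first in $X$ and then in $X^*$. Iterated weak limits along an ultrafilter are used for embedding problems in \cite{Ka,BKL}. The case $K=\{0\}$ of Lemma \ref{L:3.3} is a version of the known relation between the Szlenk index and convex combinations in weakly null trees \cite{AJO,Sch,Ca,MS}. The sets $K_\gamma$ are modelled on the convex Szlenk derivation of \cite{GKL}. Our last step replaces an appeal to the equality of the Szlenk and convex Szlenk indices, proved in \cite{LPR} with the help of \cite{HS}. Convex derivations are also used in \cite{BLP} to obstruct embeddings of transfinite diamond graphs.

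Sections \ref{S:2}--\ref{S:4} contain the whole proof of Theorems A and C. Besides basic properties of the Schreier families, they quote two results: James's sequential criterion for reflexivity, and Szlenk's theorem that $\Sz(X)<\omega_1$ when $X^*$ is separable. In Section \ref{S:5} we add, for completeness, proofs of Theorem B and Corollary \ref{C:1.1} along the known lines. All spaces are regarded as real, which affects neither reflexivity nor the Szlenk index.

\section{Schreier families, repeated averages and the two metrics}\label{S:2}

In this section we recall the definitions, record how $\cS_\alpha$ is built from smaller Schreier families, and prove the easy half of Theorem A.

\subsection{The families}
For finite $A,B\subset\N$ we write $A<B$ if $\max A<\min B$, where $\max\emptyset=0$ and $\min\emptyset=\infty$. We write $A\preceq B$ if $A$ is an initial segment of $B$, and $A'=A\setminus\{\max A\}$.

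Each Schreier family contains $\emptyset$. The nonempty members of $\cS_0$ are the singletons. Those of $\cS_{\alpha+1}$ are the unions of nonempty sets $A_1<\dots<A_j$ from $\cS_\alpha$ with $j\le\min A_1$. For a limit ordinal $\alpha$ one fixes ordinals $\lambda(\alpha,n)\in[1,\alpha)$ increasing to $\alpha$, with $\cS_{\lambda(\alpha,n)}\subset\cS_{\lambda(\alpha,n+1)}$. A nonempty set $A$ then belongs to $\cS_\alpha$ if and only if it belongs to $\cS_{\lambda(\alpha,\min A)}$. The sequences chosen in \cite{MS} are of this kind, and we do not need the further conditions imposed on them there.

It is classical \cite{AA} that $\cS_\alpha$ is closed under taking subsets and under moving elements to the right, and that $(\cS_\alpha,\preceq)$ is a well founded tree whose rank function
$$\rho_\alpha(A)=\sup\{\rho_\alpha(A\cup\{k\})+1: k>\max A,\ A\cup\{k\}\in\cS_\alpha\}$$
satisfies $\rho_\alpha(\emptyset)=\omega^\alpha$. The set of its maximal elements is denoted by $\MAX(\cS_\alpha)$.

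Every nonempty finite set $A$ has a \emph{greedy $\cS_\alpha$-decomposition} $A_1<\dots<A_j$, obtained by repeatedly removing the longest initial segment that lies in $\cS_\alpha$. Since $\cS_\alpha$ is closed under subsets, no decomposition into successive members of $\cS_\alpha$ is shorter. So $A\in\cS_{\alpha+1}$ if and only if $j\le\min A$. Two standard facts follow by simultaneous induction. First, a non-maximal member of $\cS_\alpha$ stays in $\cS_\alpha$ when any larger integer is added. Second, $A_1,\dots,A_{j-1}$ are maximal in $\cS_\alpha$, and $A\in\MAX(\cS_{\alpha+1})$ if and only if $j=\min A$ and $A_j$ is maximal as well.

\subsection{The metrics}
The \emph{repeated averages} $z_{\alpha,A}\in\ell_1$, $A\in\cS_\alpha$, go back to \cite{AMT}. They are given by $z_{\alpha,\emptyset}=0$, $z_{0,\{n\}}=e_n$, and
$$z_{\alpha+1,A}=\frac1{\min A}\sum_{i=1}^jz_{\alpha,A_i},\qquad z_{\alpha,A}=z_{\lambda(\alpha,\min A),A}\ \text{ for a limit ordinal }\alpha,$$
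where $(A_i)_{i=1}^j$ is the greedy $\cS_\alpha$-decomposition of $A$. We regard $z_{\alpha,A}$ as a measure on $\N$. By induction, it is positive with support $A$, it has mass $1$ if $A$ is maximal, and it is the restriction of $z_{\alpha,B}$ to $A$ whenever $A\preceq B$.

Let $A,B\in\cS_\alpha$, and let $D$ be their longest common initial segment. The two distances of \cite{MS} are
\begin{align*}
d_{1,\alpha}(A,B)&=z_{\alpha,A}(A\setminus D)+z_{\alpha,B}(B\setminus D),\\
d_{\infty,\alpha}(A,B)&=\max_{I\cap B=\emptyset}z_{\alpha,A}(I)+\max_{I\cap A=\emptyset}z_{\alpha,B}(I),
\end{align*}
where $I$ runs through the finite intervals of $\N$. Note that $d_{\infty,\alpha}\le d_{1,\alpha}$, and that
\begin{equation}\label{E:2.1}
d_{\infty,\alpha}(A,B)=2\quad\text{if }A,B\in\MAX(\cS_\alpha)\text{ and }A<B.
\end{equation}

For $\alpha\ge1$ and $n\in\N$ define $\alpha[n]<\alpha$ recursively by $(\gamma+1)[n]=\gamma$, and $\alpha[n]=\lambda(\alpha,n)[n]$ if $\alpha$ is a limit ordinal. Versions of the next observations appear in \cite{MS}.

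\begin{lem}\label{L:2.1}
Let $1\le\alpha<\omega_1$.
\begin{enumerate}
\item[(i)] The sets $B\in\MAX(\cS_\alpha)$ with $\min B=n$ are exactly the unions of sets $B_1<\dots<B_n$ in $\MAX(\cS_{\alpha[n]})$ with $\min B_1=n$. Moreover, $z_{\alpha,B}(B_j)=1/n$ for all $j$.
\item[(ii)] For such sets let $D=B_1\cup\dots\cup B_j$, where $1\le j<n$. If $E,F\in\cS_{\alpha[n]}$, $D<E$ and $D<F$, then $D\cup E$ and $D\cup F$ lie in $\cS_\alpha$, and
$$d_{p,\alpha}(D\cup E,D\cup F)=\tfrac1n\,d_{p,\alpha[n]}(E,F)\quad\text{for }p=1,\infty.$$
\item[(iii)] If $\theta<\alpha$, then $\alpha[n]\ge\theta$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $\alpha[n]$, the families $\cS_\alpha$ and $\cS_{\alpha[n]+1}$ have the same members with minimum $n$, and the same repeated averages on them. This gives (i). It also gives $D\cup E\in\cS_\alpha$ and $z_{\alpha,D\cup E}=z_{\alpha,D}+\frac1nz_{\alpha[n],E}$, and hence (ii).

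The shift $A\mapsto\{a+1:a\in A\}$ maps $\cS_\alpha$ into itself, so $\rho_\alpha(\{n\})$ is nondecreasing in $n$. Since $\rho_\alpha(\emptyset)>\omega^\theta$, all large $n$ satisfy
$$\omega^\theta\le\rho_\alpha(\{n\})=\rho_{\alpha[n]+1}(\{n\})<\omega^{\alpha[n]+1}.$$
This proves (iii).
\end{proof}

\subsection{Non-reflexive spaces}
For the easy half of Theorem A we use the same kind of map as \cite{MS}.

\begin{prop}\label{P:2.2}
If $X$ is not reflexive and $\alpha<\omega_1$, then some $\Phi:\cS_\alpha\to X$ satisfies \eqref{E:1.1} with $c=1/8$ and $C=1$.
\end{prop}

\begin{proof}
By James's criterion \cite{Ja} there are $(x_k)\subset B_X$ and $(f_n)\subset B_{X^*}$ with $f_n(x_k)=1/2$ for $n\le k$ and $f_n(x_k)=0$ for $n>k$. Put $\Phi(A)=\sum_{a\in A}z_{\alpha,A}(a)x_a$. The terms belonging to a common initial segment of $A$ and $B$ cancel in $\Phi(A)-\Phi(B)$, which gives the upper estimate. If the interval $I=[p,q)$ misses $B$, then
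$$\tfrac12z_{\alpha,A}(I)=(f_p-f_q)\big(\Phi(A)-\Phi(B)\big)\le2\|\Phi(A)-\Phi(B)\|.$$
Exchanging $A$ and $B$ and adding gives the lower estimate.
\end{proof}

\section{Means and the Szlenk index}\label{S:3}

For a $w^*$-compact set $W\subset X^*$ and $\vp>0$, let $W'_\vp$ be what remains of $W$ after removing all its relatively $w^*$-open subsets of diameter at most $\vp$. Iterating, with intersections at limit ordinals, gives $w^*$-compact sets $W^{(\gamma)}_\vp$, which are monotone in $W$. The \emph{Szlenk index} $\Sz(X)$ is the least $\gamma$ such that $(B_{X^*})^{(\gamma)}_\vp=\emptyset$ for all $\vp>0$, and is $\infty$ if there is no such $\gamma$. If $X^*$ is separable, then $\Sz(X)<\omega_1$ \cite{Sz}, and the definition by sequences used in \cite{MS} gives the same value for infinite dimensional $X$ (see \cite{La} for background).

In the rest of this section $X$ is reflexive and all ordinals are countable.

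\begin{defin}\label{D:3.1}
A \emph{map of order $\alpha$} into $X$ is a map $\Phi$, defined on $\{A\in\cS_\alpha:\min A>m\}$ for some $m\ge0$, which is $1$-Lipschitz for $d_{1,\alpha}$ and satisfies $\Phi(\emptyset)=0$. Its values lie in $B_X$. If $\alpha\ge1$, $n>m$, and $D$ is as in Lemma \ref{L:2.1}(ii), then
$$\Phi_D(E)=n\big(\Phi(D\cup E)-\Phi(D)\big),\qquad E\in\cS_{\alpha[n]},\ D<E,$$
is a map of order $\alpha[n]$. We call it a \emph{piece} of $\Phi$.
\end{defin}

For $B=B_1\cup\dots\cup B_n$ as in Lemma \ref{L:2.1}(i), with $n>m$, we thus have
\begin{equation}\label{E:3.1}
\Phi(B)=\frac1n\sum_{j=1}^ny_j,\quad\text{where }y_1=n\Phi(B_1)\text{ and }y_j=\Phi_{B_1\cup\dots\cup B_{j-1}}(B_j)\text{ for }j\ge2.
\end{equation}
All the $y_j$ lie in $B_X$.

Fix a free ultrafilter $\cU$ on $\N$. We define by recursion ultrafilters $\cU_\alpha$ on $\MAX(\cS_\alpha)$ along which $\min B\to\infty$. As usual, ``almost all'' means ``all in some member of the ultrafilter''. Let $\cU_0$ be the image of $\cU$ under $n\mapsto\{n\}$. For $\alpha\ge1$, fix for every $n$ one set $B_1\in\MAX(\cS_{\alpha[n]})$ with $\min B_1=n$. A set $P\subset\MAX(\cS_\alpha)$ belongs to $\cU_\alpha$ if
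\begin{equation}\label{E:3.2}
\begin{gathered}
\text{for almost all $n$, for almost all $B_2$, \dots, for almost all $B_n$:}\\
B_1<B_2<\dots<B_n\ \text{ and }\ B_1\cup\dots\cup B_n\in P.
\end{gathered}
\end{equation}
Here the first quantifier refers to $\cU$ and the others to $\cU_{\alpha[n]}$. Each quantifier commutes with negation and with finite conjunctions, and by the induction hypothesis the clause $B_1<\dots<B_n$ holds almost always. So $\cU_\alpha$ is an ultrafilter, and $\min B\to\infty$ along it. We write $\lim_B$ for limits along $\cU_\alpha$.

\begin{defin}\label{D:3.2}
The \emph{mean} of a map $\Phi$ of order $\alpha$ is the weak limit $\mu(\Phi)=w\text{-}\lim_B\Phi(B)$. It exists in $B_X$, since $B_X$ is weakly compact.
\end{defin}

The following averaging lemma is our main tool.

\begin{lem}\label{L:3.3}
Assume that $\Sz(X)\le\omega^\beta$. Let $\cF$ be a family of maps into $X$, of various orders, which contains all pieces of its members. Let $K\subset B_X$ be nonempty and convex, and assume that $\mu(\Phi)\in K$ for every $\Phi\in\cF$ of order at least $\sigma$. Then
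$$\lim_B\dist(\Phi(B),K)=0\quad\text{for every $\Phi\in\cF$ of order at least $\sigma+\beta$.}$$
\end{lem}

\begin{proof}
Fix $\vp>0$ and write $W^{(\gamma)}$ for $W^{(\gamma)}_\vp$. For $x\in X$ and $t>0$ put
$$H_t(x)=\{f\in B_{X^*}: f(x-y)\ge t\text{ for all }y\in K\}.$$
This set is $w^*$-compact, and by the Hahn--Banach theorem it is nonempty if $\dist(x,K)\ge t$. It therefore suffices to prove the following claim and to apply it with $\gamma=\beta$, $W=B_{X^*}$ and $t=3\vp$.

\smallskip
\noindent\textbf{Claim.} \emph{Let $W\subset B_{X^*}$ be $w^*$-compact with $W^{(\omega^\gamma)}=\emptyset$, let $\Phi\in\cF$ have order $\alpha\ge\sigma+\gamma$, and let $t>2\vp$. Then $W\cap H_t(\Phi(B))=\emptyset$ for almost all $B$.}
\smallskip

We use induction on $\gamma$. If $\gamma=0$, then $W^{(1)}=\emptyset$, so by compactness $W$ has a finite $\vp$-net $f_1,\dots,f_l$. The vectors $\Phi(B)-\mu(\Phi)$ have norm at most $2$ and tend weakly to $0$. Hence, for almost all $B$, every $f\in W$ satisfies
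$$f\big(\Phi(B)-\mu(\Phi)\big)\le2\vp+\max_{i\le l}f_i\big(\Phi(B)-\mu(\Phi)\big)<t.$$
Since $\mu(\Phi)\in K$, the claim follows.

Now let $\gamma>0$. By compactness there are $\theta<\gamma$ and $k\in\N$ with $W^{(\omega^\theta k)}=\emptyset$. Fix $s\in(2\vp,t)$. If $V\subset B_{X^*}$ is $w^*$-compact, $r\ge0$ is an integer, and $\Psi\in\cF$ has order at least $\sigma+\theta$, then
\begin{equation}\label{E:3.3}
V^{(\omega^\theta(r+1))}=\emptyset\quad\Longrightarrow\quad\big(V\cap H_s(\Psi(E))\big)^{(\omega^\theta r)}=\emptyset\ \text{ for almost all }E.
\end{equation}
Indeed, the set on the right is contained in $V^{(\omega^\theta r)}\cap H_s(\Psi(E))$, and the claim for $\theta$ applies to $V^{(\omega^\theta r)}$.

Since $\alpha>\sigma+\theta$, Lemma \ref{L:2.1}(iii) shows that for all large $n$ we have $\alpha[n]\ge\sigma+\theta$, $s+2k/n<t$, and $\{n\}$ lies in the domain of $\Phi$. Fix such an $n$ and use the notation of \eqref{E:3.1} and \eqref{E:3.2}. Given indices $2\le j_1<\dots<j_k\le n$, apply \eqref{E:3.3} successively for $i=1,\dots,k$, with
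$$V=W\cap\bigcap_{l<i}H_s(y_{j_l}),\qquad r=k-i,\qquad\Psi=\Phi_{B_1\cup\dots\cup B_{j_i-1}},\qquad E=B_{j_i}.$$
This is legitimate because $V$ and $\Psi$ depend only on the sets preceding $B_{j_i}$. We obtain that for almost all $B_2$, \dots, for almost all $B_n$,
\begin{equation}\label{E:3.4}
W\cap H_s(y_{j_1})\cap\dots\cap H_s(y_{j_k})=\emptyset.
\end{equation}
There are finitely many choices of indices, so almost always \eqref{E:3.4} holds for all of them at once. In that case each $f\in W$ lies in $H_s(y_j)$ for at most $k$ indices $j\in\{1,\dots,n\}$, counting $j=1$. The number $f(y_j)-\sup_Kf$ is at most $2$ for these indices and less than $s$ for the others. By \eqref{E:3.1},
$$f(\Phi(B))-\sup_Kf\le s+\frac{2k}n<t.$$
Thus $W\cap H_t(\Phi(B))=\emptyset$, and by \eqref{E:3.2} this holds for almost all $B$.
\end{proof}

\section{Proof of Theorems A and C}\label{S:4}

Let $X$, $\beta$ and $\eta$ be as in Theorem C. Towards a contradiction, assume that \eqref{E:1.1} holds for some map on some $\cS_\alpha$ with $\alpha\ge\beta\cdot\omega^\eta$. After translating and rescaling, this map vanishes at $\emptyset$ and $C=1$. We fix the resulting constant $c$.

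Let $\cE$ be the family of all maps into $X$ in the sense of Definition \ref{D:3.1}, of any order, which satisfy the lower estimate of \eqref{E:1.1} on their domain with this constant $c$. By Lemma \ref{L:2.1}(ii), $\cE$ contains all pieces of its members. For $\gamma\le\omega^\eta$ and $f\in X^*$ put
$$K_\gamma=\conv\{\mu(\Phi):\Phi\in\cE\text{ has order at least }\beta\gamma\},\qquad h_\gamma(f)=\sup_{x\in K_\gamma}f(x).$$
By our assumption, every $K_\gamma$ is a nonempty subset of $B_X$.

\begin{lem}\label{L:4.1}
Let $\gamma<\delta\le\omega^\eta$, $f\in X^*$ and $t>0$, and let $F$ be a finite dimensional subspace of $X$. Then there is a $g\in B_{X^*}$ which vanishes on $F$ and satisfies
$$h_\gamma(f+tg)\ge h_\delta(f)+\frac{ct}4.$$
\end{lem}

\begin{proof}
Choose $\Phi\in\cE$ of order at least $\beta\delta$ with $f(\mu(\Phi))>h_\delta(f)-ct/4$. Since $\beta\delta\ge\beta\gamma+\beta$, Lemma \ref{L:3.3}, applied to $\cE$, $K_\gamma$ and $\sigma=\beta\gamma$, yields points $x_B\in K_\gamma$ with $\lim_B\|\Phi(B)-x_B\|=0$.

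We check that $\lim_B\dist(\Phi(B),F)\ge c$. Choose points of $F$ nearest to the $\Phi(B)$. They are bounded, so they converge in norm along the ultrafilter to some $y\in F$. If the inequality failed, we would have $\|\Phi(B)-y\|<c$ for almost all $B$, and in particular for two maximal sets $A<B$. But $\|\Phi(A)-\Phi(B)\|\ge2c$ by \eqref{E:2.1}.

It follows that almost all $B$ satisfy
$$f(x_B)>h_\delta(f)-\frac{ct}4\qquad\text{and}\qquad\dist(x_B,F)>\frac c2.$$
Fix one such $B$. The Hahn--Banach theorem gives $g\in B_{X^*}$ vanishing on $F$ with $g(x_B)>c/2$. Then $h_\gamma(f+tg)\ge(f+tg)(x_B)>h_\delta(f)+ct/4$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $F_1\subset F_2\subset\cdots$ be finite dimensional subspaces of $X$ with dense union. We define $\Psi:\cS_\eta\to X^*$ by recursion on the cardinality of $A$, starting with $\Psi(\emptyset)=0$. For $A\ne\emptyset$ let $a=\max A$, and apply Lemma \ref{L:4.1} with
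$$\gamma=\rho_\eta(A),\qquad\delta=\rho_\eta(A'),\qquad f=\Psi(A'),\qquad t=z_{\eta,A}(a),\qquad F=F_a.$$
With the resulting $g$ put $\Psi(A)=\Psi(A')+tg$. Since $\|\Psi(A)-\Psi(A')\|\le z_{\eta,A}(a)$, the map $\Psi$ is $1$-Lipschitz for $d_{1,\eta}$, so it is a map of order $\eta$. Let $B\in\MAX(\cS_\eta)$. Adding the inequalities of Lemma \ref{L:4.1} over the nonempty initial segments of $B$, whose weights $t$ sum to $1$, we get
\begin{equation}\label{E:4.1}
\|\Psi(B)\|\ge h_0(\Psi(B))\ge h_{\omega^\eta}(0)+\frac c4=\frac c4.
\end{equation}

Let $\cG$ be the family of all maps $\Theta$ into $X^*$, of any order, such that $\Theta(A)-\Theta(A')$ vanishes on $F_{\max A}$ for every nonempty $A$ in the domain. This family contains $\Psi$ and all pieces of its members. If $\Theta\in\cG$, then $\Theta(B)$ vanishes on $F_{\min B}$. Hence $\mu(\Theta)$ vanishes on every $F_m$, and so $\mu(\Theta)=0$.

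As $\Sz(X^*)\le\omega^\eta$, we can apply Lemma \ref{L:3.3} in $X^*$ to $\cG$, $K=\{0\}$ and $\sigma=0$. It gives $\lim_B\|\Psi(B)\|=0$, which contradicts \eqref{E:4.1}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $X$ is not reflexive, Proposition \ref{P:2.2} provides the maps. If $X$ is separable and reflexive, then $X^*$ and $X^{**}$ are separable, so $\Sz(X)$ and $\Sz(X^*)$ are countable. Thus Theorem C applies with some $\beta,\eta<\omega_1$, and excludes \eqref{E:1.1} for the countable ordinal $\alpha=\beta\cdot\omega^\eta$.
\end{proof}

\section{Embeddings into spaces of large Szlenk index}\label{S:5}

The following construction of almost biorthogonal trees is a condensed form of the one in \cite{BKL,MS}.

\begin{proof}[Proof of Theorem B]
Let $Y$ be one of the spaces $X$, $X^*$ with $\Sz(Y)>\omega^\alpha$, and let $Z$ be the other. In both cases $B_Z$ is a $w^*$-dense subset of $B_{Y^*}$. Choose $\vp>0$ so that the sets $W_\gamma=(B_{Y^*})^{(\gamma)}_{8\vp}$ are nonempty for $\gamma\le\omega^\alpha$.

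If $f\in W_{\gamma+1}$ and $G\subset Y^*$ is a finite dimensional subspace, then every $w^*$-open $V\ni f$ contains some $g\in W_\gamma$ with $\dist(g,G)>\vp$. Otherwise finitely many closed balls of radius $2\vp$ would cover $V\cap W_\gamma$. Removing those which miss $f$ would leave a relatively $w^*$-open subset of $W_\gamma$ which contains $f$ and has diameter at most $8\vp$.

Enumerate $\cS_\alpha$ as $A_0=\emptyset,A_1,A_2,\dots$, with every set after its proper initial segments, and let $i'$ be the index of $A_i'$. Start with $f_0\in W_{\omega^\alpha}$, $y_0=0$ and $u_0=0$. For $i\ge1$ choose in turn
\begin{enumerate}
\item[(a)] $f_i\in W_{\rho_\alpha(A_i)}$ at distance more than $\vp$ from the span of $\{f_j,u_j:j<i\}$, with $|(f_i-f_{i'})(y_j)|<2^{-i}\vp/8$ for $j<i$,
\item[(b)] $y_i\in B_Y$ with $f_i(y_i)=\vp$, and $f_j(y_i)=u_j(y_i)=0$ for $j<i$,
\item[(c)] $u_i\in B_Z$ with $|(u_i-f_i)(y_j)|<\vp/8$ for $j\le i$.
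\end{enumerate}
These choices are possible by the preceding paragraph, the Hahn--Banach theorem and $w^*$-density, respectively.

For $i,j\ge1$, the number $u_i(y_j)$ is within $\vp/4$ of $\vp$ if $A_j\preceq A_i$, and within $\vp/4$ of $0$ otherwise. For $i<j$ this is (b). For $i\ge j$, replace $u_i$ by $f_i$ using (c), and use (a) to pass from $i$ to $i',i'',\dots$ until the first index $l\le j$ is reached. The total error is less than $\vp/4$. By (b), $f_l(y_j)$ equals $\vp$ if $l=j$, that is, if $A_j\preceq A_i$, and equals $0$ otherwise.

Put $t_j=z_{\alpha,A_j}(\max A_j)$, and define $1$-Lipschitz maps into $Y$ and $Z$ by
$$\Phi(A)=\sum_{\emptyset\ne A_j\preceq A}t_jy_j,\qquad\Psi(A)=\sum_{\emptyset\ne A_j\preceq A}t_ju_j.$$
Let $A\ne B$ have longest common initial segment $D$. Put $p=z_{\alpha,A}(A\setminus D)$ and $q=z_{\alpha,B}(B\setminus D)$, and assume that $p\ge q$. Write $A=A_i$, and let $A_k$ be the initial segment of $A$ with one element more than $D$. Then both $u_i(\Phi(A)-\Phi(B))$ and $(\Psi(A)-\Psi(B))(y_k)$ are at least
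$$\vp p-\frac\vp4(p+q)\ge\frac\vp4\,d_{1,\alpha}(A,B).$$
Hence $\Phi$ and $\Psi$ are bi-Lipschitz embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1.1}]
Put $\beta=\max(\Sz(X),\Sz(X^*))$. If $\beta>\alpha=\omega^\alpha$, apply Theorem B. Suppose that $\beta\le\alpha$. As in \cite{MS}, we use Causey's theorem \cite{Ca} that no Banach space has Szlenk index $\omega^{\omega^\xi}$ with $\xi$ a limit ordinal. Since $\alpha=\omega^{\omega^\alpha}$, it gives $\beta<\alpha$, and therefore $\beta\cdot\omega^\beta\le\omega^{\beta+\beta}<\alpha$. A bi-Lipschitz embedding of $(\cS_\alpha,d_{1,\alpha})$ would satisfy \eqref{E:1.1}, because $d_{\infty,\alpha}\le d_{1,\alpha}$. Theorem C with $\eta=\beta$ rules this out.
\end{proof}

\section{Final comments}\label{S:6}

\begin{remark}
Theorem C remains true if the lower estimate in \eqref{E:1.1} is required only for pairs $D\cup E$, $D\cup F$ with $D<E<F$ and $E,F$ nonempty. On such pairs the two metrics agree. Indeed, this weaker condition passes to pieces and covers the pairs in \eqref{E:2.1}, and nothing else about $\cE$ was used. We thus also recover the variant of Theorem A with a single metric and a distinguished set of pairs, given in the last section of \cite{MS}.
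\end{remark}

\begin{remark}
Reflexivity enters the proof of Theorem C through the existence of the means. It cannot be omitted: as noted in \cite{MS}, the James space $J$ satisfies $\Sz(J)=\Sz(J^*)=\omega$, while Proposition \ref{P:2.2} applies to it for every $\alpha$. Our argument does not address the question, raised in \cite{MS}, of whether reflexivity can be characterized by ordinary bi-Lipschitz embeddings of a family of test spaces.
\end{remark}

\begin{thebibliography}{AMT}

\bibitem[AA]{AA} D. E. Alspach and S. A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem[AJO]{AJO} D. Alspach, R. Judd and E. Odell, \emph{The Szlenk index and local $\ell_1$-indices}, Positivity \textbf{9} (2005), 1--44.

\bibitem[AMT]{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

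\bibitem[BLP]{BLP} E. Basset, G. Lancien and A. Proch\'azka, \emph{On metric characterizations of tree and fragmentability indices of Banach spaces}, arXiv:2605.28311.

\bibitem[BKL]{BKL} F. Baudier, N. J. Kalton and G. Lancien, \emph{A new metric invariant for Banach spaces}, Studia Math. \textbf{199} (2010), 73--94.

\bibitem[BL]{BL} F. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem[BZ]{BZ} F. Baudier and S. Zhang, \emph{$(\beta)$-distortion of some infinite graphs}, J. London Math. Soc. \textbf{93} (2016), 481--501.

\bibitem[Bo]{Bo} J. Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

\bibitem[Ca]{Ca} R. M. Causey, \emph{The Szlenk index of injective tensor products and convex hulls}, J. Funct. Anal. \textbf{272} (2017), 3375--3409.

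\bibitem[GKL]{GKL} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3895--3918.

\bibitem[HS]{HS} P. H\'ajek and Th. Schlumprecht, \emph{The Szlenk index of $L_p(X)$}, Bull. London Math. Soc. \textbf{46} (2014), 415--424.

\bibitem[Ja]{Ja} R. C. James, \emph{Weak compactness and reflexivity}, Israel J. Math. \textbf{2} (1964), 101--119.

\bibitem[Ka]{Ka} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. \textbf{58} (2007), 393--414.

\bibitem[Kl]{Kl} B. R. Kloeckner, \emph{Yet another short proof of Bourgain's distortion estimate for embedding of trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{200} (2014), 419--422.

\bibitem[La]{La} G. Lancien, \emph{A survey on the Szlenk index and some of its applications}, RACSAM \textbf{100} (2006), 209--235.

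\bibitem[LPR]{LPR} G. Lancien, A. Proch\'azka and M. Raja, \emph{Szlenk indices of convex hulls}, J. Funct. Anal. \textbf{272} (2017), 498--521.

\bibitem[MS]{MS} P. Motakis and Th. Schlumprecht, \emph{A metric interpretation of reflexivity for Banach spaces}, Duke Math. J. \textbf{166} (2017), 3001--3084; arXiv:1604.07271.

\bibitem[Os]{Os} M. I. Ostrovskii, \emph{On metric characterizations of the Radon--Nikod\'ym and related properties of Banach spaces}, J. Topol. Anal. \textbf{6} (2014), 441--464.

\bibitem[Sch]{Sch} Th. Schlumprecht, \emph{On Zippin's embedding theorem of Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015), 833--880.

\bibitem[Sz]{Sz} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. \textbf{30} (1968), 53--61.

\end{thebibliography}

\end{document}
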